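\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\HH}{\mathscr{H}}

\title{A Short Proof of the Convergence of Minimizers\\ for a Subquadratic Landau-de Gennes Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Canevari, Majumdar and Stroffolini on Landau-de Gennes energies with a subquadratic elastic term: as the elastic constant vanishes, minimizers converge in $C^1$ away from the singularities of a uniaxial limit. The proof uses no monotonicity formula, no second derivatives and no subharmonicity of the energy density. A truncation argument turns closeness to a constant in $L^1$ into uniform closeness, and a single test function then leads to uniform $C^{1,\alpha}$ bounds. The argument covers all the elastic densities allowed in the original statement. These include a degenerate class, for which we show that the original description of the singular set must be corrected.
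\end{abstract}

\section{Introduction}

In a nematic liquid crystal, elongated molecules move freely but tend to point in a common direction. The Oseen-Frank theory records only this direction. The Landau-de Gennes (LdG) theory uses a symmetric traceless matrix, the $\Q$-tensor, together with a bulk potential that favours a manifold of uniaxial states. If the elastic energy is quadratic in the gradient, line defects have infinite Oseen-Frank energy. Ball \& Bedford \cite{BB} suggested subquadratic growth at large gradients as a way to accommodate them.

The two theories are related by the limit of vanishing elastic constant. For the Dirichlet elastic energy, Majumdar \& Zarnescu \cite{MZ} showed that LdG minimizers approach a minimizing harmonic map, uniformly away from its singular set, and Nguyen \& Zarnescu \cite{NZ} obtained convergence of the derivatives. Contreras \& Lamy \cite{CL} proved uniform convergence for anisotropic quadratic energies. They have no monotonicity formula at their disposal, and establish energy decay separately above and below the scale of the defect cores. The subquadratic problem was treated by Canevari, Majumdar \& Stroffolini \cite{CMS}, whose main theorem gives locally uniform convergence of the minimizers and of their gradients off the singular set of the limit. The structure of this set was then studied by Canevari \& Orlandi \cite{CO}.

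The proof in \cite{CMS}, which is the only one we know of, bounds the energy density wherever the scaled energy is small. It relies on an almost-monotonicity formula and on the Bernstein-Uhlenbeck method: the Euler-Lagrange system is regularized and differentiated, so that the elastic density becomes a subsolution of a uniformly elliptic equation. The source term of that equation is controlled by an induction on $L^q$ norms, with separate cases according to the size of the rescaled elastic constant.

Our strategy is to estimate the map itself first. There are two steps.
\begin{enumerate}
\item A minimizer that is $L^1$-close to a constant uniaxial state is uniformly close to it (Proposition~\ref{prop:sup}). We compose the minimizer with a contraction of the target that lowers both terms of the energy, and apply De Giorgi's iteration. The elastic constant never enters the computation.
\item A minimizer that is uniformly close to such a state is bounded in $C^{1,\alpha}$ (Proposition~\ref{prop:uniform}). One test function shows that a gradient bound implies a $C^{1,\alpha}$ bound. The same implication yields the gradient bound, because a map with small oscillation and controlled $C^{1,\alpha}$ norm has a small gradient.
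\end{enumerate}
Monotonicity, convergence of the energies, the Bernstein-Uhlenbeck method, the induction and the case distinction are all avoided. No result of \cite{CMS} is used. Apart from textbook material, the proof needs only the two facts on the unconstrained $\phi$-Laplacian recalled in Section~\ref{sec:notation}, on which \cite{CMS} also depends.

Several of the ideas have earlier sources. The first step is modelled on De Giorgi's local boundedness theorem \cite{DG}, and on the density estimates of Caffarelli \& C\'ordoba \cite{CC} and Alikakos \& Fusco \cite{AF} for potentials with isolated wells. Contractions of the target appear in Jost's maximum principle for harmonic maps \cite{Jost}, and we glue maps by the averaging device of Hardt, Kinderlehrer \& Lin \cite{HKL,HL}. In the second step, the test function is a cut-off version of the one in Wang \cite{Wang} and \cite[Section~3.4]{CMS}, and the choice of a maximum point is Schoen's \cite{Schoen}. Section~\ref{sec:rhs} is the usual Campanato comparison, as in \cite{Giaquinta} and \cite[Section~3.2]{CMS}.

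The last part of the paper concerns elastic densities that grow more slowly than the power used in \cite{CMS} to define the singular set. For these densities that set is empty, although defects may be present.

\section{Setting of the problem and main result}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain, and let $S_0\simeq\R^5$ be the Euclidean space of symmetric traceless $3\times3$ matrices. For $L>0$ we consider
\[
 I_L[\Q]:=\int_\Omega \phi(|\nabla\Q|)+\frac1L f_B(\Q),\qquad
 f_B(\Q):=-\frac A2\tr\Q^2-\frac B3\tr\Q^3+\frac C4(\tr\Q^2)^2+\mathrm{const}.
\]
Here $A,B,C>0$, and the constant is chosen so that $\min f_B=0$. The zero set of $f_B$ is the projective plane
\[
 \NN:=\{s_+(\n\otimes\n-\mathbf I/3)\colon \n\in S^2\},\qquad
 s_+:=\frac{B+\sqrt{B^2+24AC}}{4C}.
\]
The hypotheses on $\phi$ are those of \cite{CMS}, which we always quote from its arXiv version:
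\begin{enumerate}[label=(H$_{\arabic*}$)]
\item $\phi\in C^1[0,\infty)\cap C^2(0,\infty)$;
\item $\phi(0)=\phi'(0)=0$ and $\phi''>0$ on $(0,\infty)$;
\item $c_0\phi'(t)\le t\phi''(t)\le c_1\phi'(t)$ for all $t>0$, where $0<c_0\le c_1$;
\item $M:=\sup_{t\ge0}(t\phi'(t)-p\phi(t))<\infty$ for some $p\in(1,2)$;
\item $|\phi''(t+s)-\phi''(t)|\le c_2\phi''(t)(|s|/t)^\beta$ whenever $|s|<t/2$, where $c_2,\beta>0$.
\end{enumerate}
We fix $\Q_b$ in the Orlicz-Sobolev class $W^{1,\phi}(\Omega;\NN)$ and minimize $I_L$ over
\[
 \mathcal A:=\{\Q\in W^{1,\phi}(\Omega;S_0)\colon f_B(\Q)\in L^1(\Omega),\ \Q=\Q_b\text{ on }\partial\Omega\}.
\]
A \emph{$\phi$-minimizing uniaxial harmonic map} minimizes $\int_\Omega\phi(|\nabla\Q|)$ among the $\NN$-valued elements of $\mathcal A$. To such a map $\Q_0$ we attach two sets, the first of which is the one in \cite{CMS}:
\begin{align*}
 S[\Q_0]&:=\Big\{x\in\Omega\colon\liminf_{\rho\to0}\rho^{p-d}\int_{B(x,\rho)}\phi(|\nabla\Q_0|)>0\Big\},\\
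 \Sigma[\Q_0]&:=\Big\{x\in\Omega\colon\liminf_{\rho\to0}\rho^{1-d}\int_{B(x,\rho)}|\nabla\Q_0|>0\Big\}.
\end{align*}
By (H$_4$), the function $t^{-p}(\phi(t)+M)$ is non-increasing. Hence
\[
 \ell:=\lim_{t\to\infty}t^{-p}\phi(t)\in[0,\infty)
\]
exists. We have $\ell>0$ exactly when $\phi$ grows like $t^p$, as does the model density $(t^2+k)^{p/2}-k^{p/2}$.

\begin{theorem}\label{th:main}
Assume \textup{(H$_1$)--(H$_5$)}, and for each $L>0$ let $\Q_L$ minimize $I_L$ in $\mathcal A$. There are a sequence $L_k\to0$, a $\phi$-minimizing uniaxial harmonic map $\Q_0$ and $\alpha\in(0,1)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S[\Q_0]$ and $\Sigma[\Q_0]$ are closed in $\Omega$, and $\HH^{d-p}(S[\Q_0])=0$;
\item $\Q_0\in C^{1,\alpha}_{\mathrm{loc}}(\Omega\setminus\Sigma[\Q_0])$;
\item $\Q_{L_k}\to\Q_0$ and $\nabla\Q_{L_k}\to\nabla\Q_0$ locally uniformly in $\Omega\setminus\Sigma[\Q_0]$;
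\item $S[\Q_0]=\Sigma[\Q_0]$ if $\ell>0$, while $S[\Q_0]=\emptyset$ if $\ell=0$. In both cases, $\HH^{d-s}(\Sigma[\Q_0])=0$ for every $s\ge1$ such that $\liminf_{t\to\infty}t^{-s}\phi(t)>0$, for instance $s=1+c_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~1 of \cite{CMS} consists of (i)--(iii) with $S[\Q_0]$ in place of $\Sigma[\Q_0]$. By (iv), this is exactly what we prove when $\ell>0$. When $\ell=0$, that wording would say that $\Q_0$ has no singularities, and Section~\ref{sec:example} shows that this is false in general. Passing to $\Sigma[\Q_0]$ loses nothing: whenever $\Q_0$ is of class $C^1$ off $S[\Q_0]$, we have $\Sigma[\Q_0]\subseteq S[\Q_0]$, so (ii) and (iii) hold off $S[\Q_0]$. We do not claim that $\HH^{d-p}(\Sigma[\Q_0])=0$ when $\ell=0$. The two-sided version of (H$_4$) adopted in \cite{CO} forces $\ell>0$.
\end{remark}

\subsection{Notation, scaling}\label{sec:notation}

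We write $B_r:=B(0,r)$. The notation $a\lesssim b$ means $a\le cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Unless otherwise stated, constants depend only on $d$, $\phi$, $p$ and $f_B$.

A \emph{rescaled minimizer on $B_R$} is a map $u(x)=\Q_L(x_0+\rho x)$, where $L>0$, $0<\rho\le1$ and $B(x_0,R\rho)\subset\!\subset\Omega$. It minimizes the integral over $B_R$ of
\[
 e(u):=\tilde\phi(|\nabla u|)+\frac1{\tilde L}f_B(u),\qquad
 \tilde\phi(t):=\frac{\phi(t/\rho)}{\phi(1/\rho)},\qquad \tilde L:=L\,\phi(1/\rho),
\]
for its own boundary values. Integrating (H$_3$) gives $(1+c_0)\phi\le t\phi'\le(1+c_1)\phi$. From this and the monotonicity of $t^{-p}(\phi(t)+M)$ we obtain, for $s\ge1$ and $t\ge0$,
\begin{equation}\label{growth}
 \tilde\phi(1)=1,\qquad s^{1+c_0}\tilde\phi(t)\le\tilde\phi(st)\le s^{1+c_1}\tilde\phi(t),\qquad
 \tilde\phi(st)\lesssim s^p\big(1+\tilde\phi(t)\big).
\end{equation}
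For $\D\in\R^d\otimes S_0$, put
\[
 \A(\D):=\tilde\phi'(|\D|)\frac{\D}{|\D|},\qquad
 \V(\D):=\big(\tilde\phi'(|\D|)|\D|\big)^{1/2}\frac{\D}{|\D|},
\]
with $\A(0)=\V(0)=0$. Then $|\V(\D)|^2\sim\tilde\phi(|\D|)$, and by \cite[Lemma~3]{DE},
\begin{equation}\label{AV}
 (\A(\D)-\A(\D'))\cdot(\D-\D')\sim|\V(\D)-\V(\D')|^2\sim\tilde\phi''(|\D|+|\D'|)\,|\D-\D'|^2.
\end{equation}
Given a centre $x$, we denote by $(W)_r$ the mean of a map $W$ over $B(x,r)$, and set
\[
 \Phi(W,r):=\Big(\fint_{B(x,r)}|W-(W)_r|^2\Big)^{1/2}.
\]

\begin{theorem}[{Diening, Stroffolini \& Verde \cite[Theorem~6.4]{DSV}}]\label{th:DSV}
There is $\gamma>0$ such that every $h\colon B(x,r)\to S_0$ that minimizes $\int\tilde\phi(|\nabla h|)$ for its own boundary values satisfies
\[
 \Phi(\V(\nabla h),\theta r)\lesssim\theta^\gamma\,\Phi(\V(\nabla h),r)\qquad\text{for }0<\theta<1.
\]
\end{theorem}

The constants in \eqref{AV} and in Theorem~\ref{th:DSV} do not depend on $\rho$, because dividing $\D$, $\D'$ and $h$ by $\rho$ reduces both statements to those for $\phi$.

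\section{Asymptotic behaviour of minimizers}

\subsection{Preliminaries}

Let $g(\Q)$ be the difference between the two largest eigenvalues of $\Q\in S_0$. This function is $2$-Lipschitz and equals $s_+$ on $\NN$. Where $g>0$, we set
\[
 \Pi(\Q):=s_+(\n\otimes\n-\mathbf I/3),\qquad Z(\Q):=\Q-\Pi(\Q),
\]
with $\n$ a leading unit eigenvector of $\Q$. Since $\n$ maximizes $\n\cdot\Q\n$, the matrix $\Pi(\Q)$ is the point of $\NN$ nearest to $\Q$. The map $\Pi$ is smooth on $\{g>0\}$, and
\begin{equation}\label{gap}
 |D\Pi|\lesssim g^{-1},\qquad g^{-p}\in L^1_{\mathrm{loc}}(S_0).
\end{equation}
The first bound comes from the formula for the derivative of a simple eigenvector. For the second, note that $\{g=0\}=\{-t\P\colon t\ge0,\ \P\in\NN\}$ is a cone of codimension two. Replacing the two largest eigenvalues by their mean shows that $\Q$ lies within distance $g(\Q)$ of this cone. Thus $\{g<\epsilon\}$ has measure $O(\epsilon^2)$ in any fixed ball, which suffices as $p<2$.

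The normal space to $\NN$ at $\P=s_+(\n\otimes\n-\mathbf I/3)$ is $\R\P\oplus\{\mathbf X\in S_0\colon\mathbf X\n=0\}$. Differentiating
\[
 \nabla f_B(\Q)=-A\Q-B\big(\Q^2-|\Q|^2\mathbf I/3\big)+C|\Q|^2\Q,
\]
we find that $D^2f_B(\P)$ acts on the two summands as multiplication by $2A+Bs_+/3$ and $Bs_+$, respectively. Both numbers are positive. By Taylor's formula, there is $\delta_0\in(0,s_+/4)$ such that
\begin{equation}\label{nondeg}
 Z\cdot\nabla f_B\ge f_B\sim|Z|^2,\qquad|\nabla f_B|\lesssim|Z|\qquad\text{where }\dist(\cdot,\NN)\le\delta_0.
\end{equation}
In particular, $f_B\sim\dist^2(\cdot,\NN)$ on each bounded set. Finally, we fix $\Lambda\ge s_++1$ such that $\Q\cdot\nabla f_B(\Q)>0$ for $|\Q|\ge\Lambda$.

\begin{lemma}\label{lem:compact}
We have $|\Q_L|\le\Lambda$. Along a sequence $L_k\to0$, the maps $\Q_{L_k}$ converge in $L^1$, and weakly in $W^{1,\phi}$, to a $\phi$-minimizing uniaxial harmonic map $\Q_0$.
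\end{lemma}

\begin{proof}
The radial retraction onto $\{|\Q|\le\Lambda\}$ is $1$-Lipschitz, fixes $\NN$, and strictly lowers $f_B$ at each point that it moves. Minimality gives the bound. Next, $I_L[\Q_L]\le\int_\Omega\phi(|\nabla\Q|)$ for every $\NN$-valued $\Q\in\mathcal A$. The choice $\Q=\Q_b$ provides a convergent sequence, whose limit $\Q_0\in\mathcal A$ satisfies $f_B(\Q_0)=0$. The same inequality and lower semicontinuity show that $\Q_0$ is minimizing.
\end{proof}

Being bounded, every rescaled minimizer is a weak solution of
\begin{equation}\label{EL}
 \div\A(\nabla u)=\tilde L^{-1}\nabla f_B(u).
\end{equation}

\subsection{Systems with a right-hand side}\label{sec:rhs}

We fix an even integer $q\ge\max\{2d,1+1/c_0\}$. Its conjugate exponent $q'$ is at most $1+c_0$, so $t^{q'}\le1+\tilde\phi(t)$ by \eqref{growth}.

\begin{proposition}\label{prop:rhs}
There is $\alpha\in(0,1)$ with the following property. If $u\in W^{1,\phi}(B_1;S_0)$ solves $\div\A(\nabla u)=F$ and $\int_{B_1}(\tilde\phi(|\nabla u|)+|F|^q)\le K$, then $\|\nabla u\|_{C^\alpha(B_{1/2})}\le c_K$, where $c_K$ may depend on $K$ but not on $\rho$.
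\end{proposition}

\begin{proof}
Put $W:=\V(\nabla u)$, and take $x\in B_{3/4}$ and $r\le1/4$. Let $h$ minimize $\int_{B(x,r)}\tilde\phi(|\nabla h|)$ with the boundary values of $u$. We test both equations with $u-h$, and use \eqref{AV}, the inequalities of Young and Poincar\'e, and the minimality of $h$. With averages taken over $B(x,r)$, this gives
\begin{align*}
 \fint|W-\V(\nabla h)|^2\lesssim\fint|F||u-h|
 &\le r^{1/2}\fint\Big(r^{q/2}|F|^q+\Big|\frac{u-h}r\Big|^{q'}\Big)\\
 &\le c_Kr^{1/2}\Big(1+\fint|W|^2\Big).
\end{align*}
Now fix $\theta\le1/16$ so small that the decay factor in Theorem~\ref{th:DSV} is at most $1/2$. By the triangle inequality,
\begin{align}
 \Phi(W,\theta r)&\le\tfrac12\Phi(W,r)+c_Kr^{1/4}\big(1+|(W)_r|+\Phi(W,r)\big),\label{decay}\\
 |(W)_{\theta r}|&\le|(W)_r|+\theta^{-d/2}\Phi(W,r).\notag
\end{align}
Let $r_j:=\theta^j/4$ and $y_j:=1+|(W)_{r_j}|+2\theta^{-d/2}\Phi(W,r_j)$. Then $y_{j+1}\le(1+c_K2^{-j})y_j$, so $\sup_jy_j\le c_K$. Returning to \eqref{decay}, we get $\Phi(W,r_j)\le c_K(3/4)^j$. By Campanato's criterion, $\|W\|_{C^\mu(B_{1/2})}\le c_K$, where $\theta^\mu=3/4$. In particular $|\nabla u|\le c_K$ in $B_{1/2}$.

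On bounded intervals we have $\tilde\phi''(t)\sim t^{-2}\tilde\phi(t)\gtrsim t^{c_1}$. So \eqref{AV} gives $|\D-\D'|^{2+c_1}\lesssim|\V(\D)-\V(\D')|^2$ on bounded sets, and the result follows with $\alpha=2\mu/(2+c_1)$.
\end{proof}

For fixed $L$, the right-hand side of \eqref{EL} is bounded. Therefore each $\Q_L$ belongs to $C^1(\Omega)$.

\subsection{An $L^\infty$--$L^1$ estimate for the map}

This subsection contains the first step of the argument.

\begin{proposition}\label{prop:sup}
For each $\delta\in(0,1]$ there is $\varepsilon(\delta)>0$ such that, for every rescaled minimizer $u$ on $B_3$ and every $\P\in\NN$,
\[
 \int_{B_2}|u-\P|\le\varepsilon(\delta)\qquad\Longrightarrow\qquad\sup_{B_1}|u-\P|\le\delta.
\]
Moreover, every rescaled minimizer on $B_3$ satisfies $\int_{B_1}e(u)\lesssim1$.
\end{proposition}

We prepare the proof with two constructions in the target space. The first folds $S_0$ onto a neighbourhood of $\P$ and lowers the energy density.

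\begin{lemma}\label{lem:fold}
Let $\delta\in(0,1]$ and $\P\in\NN$. There are a Lipschitz function $G\colon S_0\to[0,2]$ and Lipschitz maps $T_t\colon S_0\to\{|\Q-\P|\le\delta\}$, $1\le t\le2$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G=2$ in a ball around $\P$, and $G(\Q)=0$ if $|\Q-\P|\ge\delta$;
\item $T_t(\Q)=\Q$ if $G(\Q)\ge t$;
\item if $u$ is Lipschitz and $1\le s\le t$, then $e(T_t\circ u)\le(s/t)\,e(u)$ a.e.\ on $\{G(u)<s\}$.
\end{enumerate}
The radius of the ball in \textup{(a)} and the Lipschitz constant of $G$ do not depend on $\P$.
\end{lemma}

\begin{proof}
On $\{g>0\}$, consider $\psi(\Q):=|\Pi(\Q)-\P|^2+|Z(\Q)|^2\ge\frac12|\Q-\P|^2$. Since $D\Pi(\P)$ is an orthogonal projection, $\psi(\Q)=|\Q-\P|^2+O(|\Q-\P|^3)$. The matrix $\nabla f_B(\Q)$ is a polynomial in $\Q$, so a small displacement of $\Q$ in this direction does not change $\Pi(\Q)$. Hence $\nabla\psi\cdot\nabla f_B=2Z\cdot\nabla f_B$. By \eqref{nondeg}, we can fix $\kappa>0$ so small that $U:=\{\psi\le\kappa\}$ is a compact subset of $\{|\Q-\P|<\delta\}$ on which
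\[
 D^2\psi\ge\Id,\qquad\psi\le|\nabla\psi|^2\le5\psi,\qquad\nabla\psi\cdot\nabla f_B\ge f_B.
\]
The flow $(X_\tau)_{\tau\ge0}$ of $-\nabla\psi$ therefore maps $U$ into itself, and on $U$
\begin{equation}\label{flow}
 \|DX_\tau\|\le\mathrm e^{-\tau},\qquad\psi\circ X_\tau\le\mathrm e^{-\tau}\psi,\qquad f_B\circ X_\tau\le\mathrm e^{-\tau}f_B,
\end{equation}
where $\|\cdot\|$ is the operator norm. Set $G:=\min\{2,\frac15\log(\kappa/\psi)\}$ in $U$ and $G:=0$ elsewhere, and define
\[
 T_t(\Q):=\begin{cases}
 \Q&\text{if }G(\Q)\ge t,\\
 X_{\tau}(\Q),\quad\tau=\log(t/G(\Q)),&\text{if }0<G(\Q)<t,\\
 \P&\text{if }G(\Q)=0.
 \end{cases}
\]
Then (a) and (b) hold, and $T_t$ is continuous by \eqref{flow}. In the middle region, the identity $\partial_\tau X_\tau=-DX_\tau\nabla\psi$ gives
\[
 DT_t=DX_\tau\Big(\Id-\frac{\nabla\psi\otimes\nabla\psi}{5\psi G}\Big).
\]
The symmetric matrix in brackets has its eigenvalues in $[1-1/G,1]$, and $\mathrm e^{-\tau}=G/t$. Thus
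\[
 \|DT_t\|\le\max\{G,1\}/t,\qquad f_B\circ T_t\le(G/t)f_B
\]
in that region. The three regions are separated by smooth level sets of $\psi$. It follows that $T_t$ is $1$-Lipschitz on $S_0$, and that on $\{G<s\}$ it is locally $(s/t)$-Lipschitz with $f_B\circ T_t\le(s/t)f_B$. As $\tilde\phi$ is convex and $\tilde\phi(0)=0$, we obtain (c). Finally, rotations act transitively on $\NN$ and preserve $f_B$, so one value of $\kappa$ serves for all $\P$.
\end{proof}

The second construction interpolates between two maps, at a cost that is uniform in $\tilde L$. It is here that the condition $p<2$ is used, through \eqref{gap}.

\begin{lemma}\label{lem:glue}
Let $u,h\colon B_3\to\{|\Q|\le\Lambda\}$ and $\eta\colon B_3\to[0,1]$ be Lipschitz, and let $Y\subseteq B_3$ be measurable. There is a bounded map $v\in W^{1,p}(B_3;S_0)\subseteq W^{1,\phi}(B_3;S_0)$ such that $v=u$ a.e.\ on $\{\eta=0\}\cup\{u=h\}$, $v=h$ a.e.\ on $\{\eta=1\}$, and
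\[
 \int_Ye(v)\lesssim\int_YJ,\qquad\text{where }J:=e(u)+e(h)+1+|\nabla\eta|^2.
\]
\end{lemma}

\begin{proof}
For $a$ in the unit ball of $S_0$, write $\Q^a:=\Q+\dist(\Q,\NN)\,a$. If $|\Q|\le\Lambda$, then
\begin{equation}\label{average}
 |\Q-\Pi(\Q^a)|\le3\dist(\Q,\NN)\ \text{ when }g(\Q^a)>0,\qquad\int_{|a|\le1}g(\Q^a)^{-p}\,\mathrm da\lesssim1.
\end{equation}
The first bound is the triangle inequality. For the second, we have $g(\Q^a)\ge s_+/2$ if $\dist(\Q,\NN)\le s_+/8$; otherwise we change variables and use \eqref{gap}.

Let $w:=(1-\eta)u+\eta h$ and $K_a:=1+g(u^a)^{-1}+g(h^a)^{-1}+g(w^a)^{-1}$. By \eqref{average} and Fubini's theorem, we can choose $a$ such that $K_a\in L^p(B_3)$ and $\int_YK_a^pJ\lesssim\int_YJ$. Define
\[
 v:=\Pi(w^a)+(1-\eta)\big(u-\Pi(u^a)\big)+\eta\big(h-\Pi(h^a)\big).
\]
This map is bounded and takes the required values. By \eqref{gap}, it belongs to $W^{1,p}$ and
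\[
 |\nabla v|\lesssim K_a\big(|\nabla u|+|\nabla h|+|\nabla\eta|\big).
\]
(To justify the chain rule, replace $\Pi$ by the Lipschitz map $\min\{1,g/\epsilon\}\Pi$, which satisfies the same derivative bound, and let $\epsilon\to0$.) Hence $\tilde\phi(|\nabla v|)\lesssim K_a^pJ$ by \eqref{growth}. Moreover, \eqref{average} gives $\dist(v,\NN)\le3\dist(u,\NN)+3\dist(h,\NN)$, so $f_B(v)\lesssim f_B(u)+f_B(h)$. Thus $e(v)\lesssim K_a^pJ$, and we integrate over $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
In this proof, constants may depend on $\delta$. Take $G$ and $T_t$ from Lemma~\ref{lem:fold}, and for $1\le t\le2$ set
\[
 \zeta(x):=\max\{|x|,G(u(x))\},\qquad D_t:=\{\zeta<t\}\subseteq B_t,\qquad E(t):=\int_{D_t}e(u).
\]
We first show, without any smallness assumption, that
\begin{equation}\label{cacc}
 E(s)\lesssim(t-s)^{-5}|D_t|\qquad\text{for }1\le s<t\le2.
\end{equation}
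Divide $B_t\setminus B_s$ into $m$ shells of equal width. For one of them, say $B_{r'}\setminus B_r$, the set $Y:=D_t\cap(B_{r'}\setminus B_r)$ satisfies $\int_Ye(u)\le E(t)/m$. Let $\eta$ be a cut-off function equal to $1$ in $B_r$ and to $0$ outside $B_{r'}$, with $|\nabla\eta|\le m/(t-s)$. Let $h:=T_t\circ u$. By Lemma~\ref{lem:fold},
\[
 h=u\ \text{ in }B_t\setminus D_t,\qquad e(h)\le e(u)\ \text{ in }D_t,\qquad e(h)\le(s/t)\,e(u)\ \text{ in }D_s.
\]
The map $v$ of Lemma~\ref{lem:glue} equals $u$ outside $D_t\cap B_{r'}$ and equals $h$ in $B_r$. Since $u$ is a minimizer,
\[
 \frac{t-s}2E(s)\le\int_{D_t\cap B_r}\big(e(u)-e(h)\big)\le\int_Ye(v)\lesssim\frac{E(t)}m+\frac{m^2}{(t-s)^2}|D_t|.
\]
Choosing $m=\lceil c/(t-s)\rceil$ with $c$ large enough, we obtain
\[
 E(s)\le\tfrac12E(t)+c'(t-s)^{-5}|D_t|.
\]
We iterate this inequality along $s_j:=t-(9/10)^j(t-s)$. As $(10/9)^5<2$ and $E(2)<\infty$, we arrive at \eqref{cacc}.

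Next, let $1\le r<t\le2$ and $s:=(r+t)/2$. We have $|\nabla\zeta|\lesssim1+|\nabla u|\lesssim1+e(u)$. The Sobolev inequality for $(s-\zeta)_+\in W^{1,1}_0(B_2)$ and \eqref{cacc} give
\[
 (s-r)|D_r|^{1-1/d}\lesssim\int_{D_s}|\nabla\zeta|\lesssim|D_s|+E(s)\lesssim(t-s)^{-5}|D_t|.
\]
So the numbers $y_j:=|D_{1+2^{-j}}|$ satisfy $y_{j+1}^{1-1/d}\lesssim64^jy_j$. If $y_0$ is small enough, induction yields $y_j\le64^{-dj}y_0$, and the open set $D_1$ is empty. This means that $G(u)\ge1$ in $B_1$, whence $|u-\P|\le\delta$ there. Since $G=2$ near $\P$, Chebyshev's inequality gives $y_0\lesssim\int_{B_2}|u-\P|$, and the first assertion follows.

For the second, fix two distinct points of $\NN$, and fix $\delta\le1$ smaller than half their distance. The two corresponding sets $D_1$ cover $B_1$. We apply \eqref{cacc} to each, with $s=1$ and $t=2$.
\end{proof}

\subsection{Uniform $C^{1,\alpha}$ bounds and proof of Theorem~\ref{th:main}}

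We come to the second step. From now on, $\alpha$ is the exponent of Proposition~\ref{prop:rhs}.

\begin{proposition}\label{prop:uniform}
There is $\varepsilon_0>0$ such that, if $u$ is a rescaled minimizer on $B_3$ and $\int_{B_2}|u-\P|\le\varepsilon_0$ for some $\P\in\NN$, then $\|\nabla u\|_{C^\alpha(B_{1/8})}\lesssim1$.
\end{proposition}

We first treat maps whose gradient is known to be bounded.

\begin{lemma}\label{lem:lip}
There is $c_*>0$ such that every rescaled minimizer $u$ on $B_2$ with $|\nabla u|\le2$ and $\dist(u,\NN)\le\delta_0$ in $B_2$ satisfies $\|\nabla u\|_{C^\alpha(B_{1/2})}\le c_*$.
\end{lemma}

\begin{proof}
Let $z:=Z(u)$. As $z$ is normal to $\NN$ at $\Pi(u)$, we have $z\cdot\partial_iz=z\cdot\partial_iu$. Moreover $DZ(u)=DZ(\Pi(u))+O(|z|)$, and $DZ(\Pi(u))$ is an orthogonal projection. Hence, for each $i$,
\[
 \partial_iu\cdot\partial_i\big(|z|^{q-2}z\big)=|z|^{q-2}\,\partial_iu\cdot DZ(u)\partial_iu+(q-2)|z|^{q-4}(z\cdot\partial_iu)^2\ge-c|z|^{q-1}|\partial_iu|^2.
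\]
Fix $\eta\in C^\infty_{\mathrm c}(B_2;[0,1])$ with $\eta=1$ in $B_1$, and test \eqref{EL} with $\eta^q|z|^{q-2}z$. The field $\A(\nabla u)$ is a non-negative multiple of $\nabla u$, and $|\A(\nabla u)|\le\tilde\phi'(2)\lesssim1$. Using \eqref{nondeg}, we find
\[
 \frac1{\tilde L}\int(\eta|z|)^q\lesssim-\int\A(\nabla u)\cdot\nabla\big(\eta^q|z|^{q-2}z\big)\lesssim\int(\eta|z|)^{q-1}.
\]
By H\"older's inequality, $\|\eta z\|_{L^q}\lesssim\tilde L$. Therefore $\|\tilde L^{-1}\nabla f_B(u)\|_{L^q(B_1)}\lesssim1$, and Proposition~\ref{prop:rhs} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Fix $r_*\in(0,1/2)$ with $c_*r_*^\alpha\le1/4$. Let $\delta:=\min\{\delta_0,r_*/9\}$ and $\varepsilon_0:=\varepsilon(\delta)$. By Proposition~\ref{prop:sup}, $|u-\P|\le\delta$ in $B_1$.

Let $y$ maximize $(1-|x|)|\nabla u(x)|$ over $\overline{B_1}$, and put $\lambda:=|\nabla u(y)|$. Suppose that $(1-|y|)\lambda\ge4$. In $B(y,2/\lambda)$ we then have $1-|x|\ge(1-|y|)/2$, and so $|\nabla u|\le2\lambda$. Since $\lambda\ge1$, the map $v(x):=u(y+x/\lambda)$ is a rescaled minimizer on $B_2$, and it satisfies the hypotheses of Lemma~\ref{lem:lip}. As $|\nabla v(0)|=1$, there is a coordinate vector $\mathbf e_i$ with $|\partial_iv(0)|\ge1/2$. Then
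\[
 2\delta\ge|v(r_*\mathbf e_i)-v(0)|\ge r_*/2-c_*r_*^{1+\alpha}\ge r_*/4,
\]
contrary to the choice of $\delta$. Thus $(1-|y|)\lambda<4$, and $|\nabla u|\le8$ in $B_{1/2}$. We conclude by applying Lemma~\ref{lem:lip} to $u(\cdot/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $L_k$ and $\Q_0$ from Lemma~\ref{lem:compact}, and write $S:=S[\Q_0]$, $\Sigma:=\Sigma[\Q_0]$. Let $x_0\in\Omega\setminus\Sigma$. By the Poincar\'e inequality,
\[
 \fint_{B_2}\int_{B_2}|\Q_0(x_0+\rho x)-\Q_0(x_0+\rho y)|\,\mathrm dx\,\mathrm dy\lesssim\rho^{1-d}\int_{B(x_0,2\rho)}|\nabla\Q_0|.
\]
So we can find $\rho\le1$ with $B(x_0,3\rho)\subset\!\subset\Omega$, and a value $\P\in\NN$ of $\Q_0$, such that
\[
 \int_{B_2}|\Q_0(x_0+\rho x)-\P|\,\mathrm dx<\varepsilon_0.
\]
By $L^1$ convergence, the same inequality holds for $\Q_{L_k}$ when $k$ is large. Proposition~\ref{prop:uniform} bounds these maps in $C^{1,\alpha}(B(x_0,\rho/8))$. By the Arzel\`a-Ascoli theorem, $\Q_0$ is of class $C^{1,\alpha}$ in this ball and $\Q_{L_k}\to\Q_0$ there in $C^1$. In particular, the ball meets neither $\Sigma$ nor $S$. We have proved (ii) and (iii), and also that $\Sigma$ is closed in $\Omega$ and $S\subseteq\Sigma$.

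Recall that if $w\in L^1(\Omega)$ and $0\le\sigma<d$, then $\rho^{-\sigma}\int_{B(x,\rho)}|w|\to0$ for $\HH^\sigma$-a.e.\ $x\in\Omega$ \cite[Section~2.4.3]{EG}. This gives $\HH^{d-p}(S)=0$. If $s$ is as in (iv), then $s\le p$ and $t^s\le c_s(1+\phi(t))$. By H\"older's inequality,
\[
 \Big(\rho^{1-d}\int_{B(x,\rho)}|\nabla\Q_0|\Big)^s\lesssim c_s\,\rho^{s-d}\int_{B(x,\rho)}\big(1+\phi(|\nabla\Q_0|)\big),
\]
so $\HH^{d-s}(\Sigma)=0$. If $\ell>0$, we may take $s=p$ in this inequality, and we obtain $\Sigma\subseteq S$.

Finally, the last assertion of Proposition~\ref{prop:sup} and lower semicontinuity show that
\[
 \rho^{p-d}\int_{B(x,\rho)}\phi(|\nabla\Q_0|)\lesssim\rho^p\phi(1/\rho)
\]
for every $x\in\Omega$ and all small $\rho$. If $\ell=0$, the right-hand side tends to zero, so $S=\emptyset$. In both cases $S$ is closed in $\Omega$, and (i) and (iv) are proved.
\end{proof}

\section{Defects in the degenerate case}\label{sec:example}

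This section is not needed for Theorem~\ref{th:main}. It justifies the claim in Remark~\ref{rem:compare} that $\Sigma[\Q_0]$ cannot in general be replaced by $S[\Q_0]$ when $\ell=0$, even if $p$ is the smallest exponent allowed by (H$_4$).

Let $\Omega$ be the unit disk, with polar angle $\vartheta$. Fix $p\in(1,2)$, and set
\[
 \Q_b:=s_+(\n_b\otimes\n_b-\mathbf I/3),\qquad\n_b:=\Big(\cos\frac\vartheta2,\,\sin\frac\vartheta2,\,0\Big),\qquad
 \phi_\epsilon(t):=\frac{t^p}{(\log(\mathrm e+t))^{\epsilon}}.
\]
The map $\Q_b$ is smooth away from the origin and belongs to $W^{1,p}(\Omega;\NN)$. For $0<\epsilon\le1$, the factor $\omega(t):=(\log(\mathrm e+t))^{-\epsilon}$ satisfies $\omega'\le0$ and $|t^j\omega^{(j)}|\le c\,\epsilon\,\omega$ for $j=1,2,3$, with an absolute constant $c$. Hence (H$_1$)--(H$_5$) hold for small $\epsilon>0$, with $M=0$ and $\beta=1$. No exponent $r<p$ is admissible in (H$_4$), since $t^{-r}\phi_\epsilon(t)\to\infty$. Clearly $\ell=0$.

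\begin{proposition}\label{prop:example}
If $\epsilon>0$ is small enough, no $\phi_\epsilon$-minimizing uniaxial harmonic map with boundary datum $\Q_b$ belongs to $C^1(\Omega)$.
\end{proposition}

Thus, for any limit $\Q_0$ of minimizers, $\Sigma[\Q_0]$ is non-empty while $S[\Q_0]$ is empty. The proof uses the boundary regularity theorem of Hardt \& Lin \cite[Section~5]{HL}: a minimizer of $\int_\Omega|\nabla\Q|^p$ among maps into a closed manifold, with smooth boundary values, is continuous in a neighbourhood of $\partial\Omega$ in $\overline\Omega$.

\begin{proof}
Suppose that there are minimizers $\Q^\epsilon\in C^1(\Omega)$ along a sequence $\epsilon\to0$. The disk is simply connected, so $\Q^\epsilon=s_+(\n^\epsilon\otimes\n^\epsilon-\mathbf I/3)$ with $\n^\epsilon\in C^1(\Omega;S^2)$ and $|\nabla\Q^\epsilon|=\sqrt2s_+|\nabla\n^\epsilon|$. Let $m_p$ be the infimum of $\int_\Omega|\nabla\Q|^p$ among $\NN$-valued maps with boundary datum $\Q_b$. Since $\phi_\epsilon(t)$ increases to $t^p$ as $\epsilon\downarrow0$,
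\[
 \int_\Omega\phi_{\epsilon'}(|\nabla\Q^\epsilon|)\le\int_\Omega\phi_\epsilon(|\nabla\Q^\epsilon|)\le m_p\qquad\text{for }\epsilon\le\epsilon'.
\]
Fix $r\in(1,p)$. Along a subsequence, $\n^\epsilon\rightharpoonup\n$ and $\Q^\epsilon\rightharpoonup\Q=s_+(\n\otimes\n-\mathbf I/3)$ in $W^{1,r}$. Lower semicontinuity for each small $\epsilon'$, followed by monotone convergence, gives $\int_\Omega|\nabla\Q|^p\le m_p$. So $\Q$ minimizes the $p$-energy, and it is continuous in a closed annulus $\{r_0\le|x|\le1\}$.

On almost every concentric circle in this annulus, $\n$ is a continuous loop in $S^2$, and so $\Q$ is a contractible loop in $\NN$. This loop is homotopic to $\Q_b|_{\partial\Omega}$. The latter is not contractible, because its lift $\n_b$ joins two antipodal points. We have reached a contradiction.
\end{proof}

\end{document}
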